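# A short proof of the Jenssen–Karper theorem on one-dimensional compressible flow with temperature-dependent heat conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenssen and Karper constructed global solutions of the one-dimensional Navier–Stokes equations for an ideal gas with constant viscosity, conductivity $\bar\kappa\theta^\beta$, $0\le\beta<3/2$, and possibly discontinuous density. Their solutions are limits of a finite element scheme. We give a short, self-contained proof of their theorem, including convergence of the same scheme. The main observation is that, at each time, the $L^1$ norm of the heat source is bounded linearly by the $L^2$ norm of the acceleration. The central estimate then becomes one linear differential inequality, and the passage to the limit needs only Arzelà–Ascoli and weak compactness in $L^2$. The proof works unchanged for all $\beta\ge-1/2$.

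## 1. Introduction

### The theorem

Let $\Omega=(0,\ell)$ and $\Omega_T=\Omega\times(0,T)$. In Lagrangian coordinates, the specific volume $\tau$, velocity $u$ and temperature $\theta$ satisfy

$$\tau_t=u_x,\qquad u_t=\sigma_x,\qquad \theta_t=q_x+\sigma u_x, \tag{1}$$

$$\tau\sigma=\mu u_x-K\theta,\qquad \tau q=\Phi(\theta)_x, \tag{2}$$

with $u=q=0$ on $\partial\Omega$. Here $\mu,K,\bar\kappa$ are positive constants, the specific heat is scaled to $1$ as in [JK], and

$$\kappa(\theta)=\bar\kappa\theta^\beta,\qquad \Phi(\theta)=\int_0^\theta\kappa=\frac{\bar\kappa\,\theta^{\beta+1}}{\beta+1},\qquad L(\theta)=\int_0^\theta\Phi .$$

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Unmarked integrals $\int$ and $\iint$ are over $\Omega$ and $\Omega_T$.

**Theorem.** *Let $\beta\ge-1/2$ and $T>0$. Let $\tau_0\in L^\infty(\Omega)$, $u_0\in H^1_0(\Omega)$ and $\theta_0\in H^1(\Omega)$, with $\tau_0$ and $\theta_0$ bounded below by a positive constant. Then there are functions*

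$$\tau\in H^1(0,T;L^2),\quad u,\theta\in C(\overline{\Omega_T})\cap H^1(\Omega_T),\quad \sigma,q\in L^2(0,T;H^1)$$

*that satisfy (1)–(2) almost everywhere, take the initial and boundary values, and obey*

$$C^{-1}\le\tau,\theta\le C,\qquad \sup_{t\le T}\big(\|u_x\|^2+\|\theta_x\|^2\big)+\iint (u_t^2+\theta_t^2)\le C. \tag{3}$$

*The constant depends only on the parameters, the data and $T$.*

*The Jenssen–Karper scheme, (6)–(7) below, has a unique solution $(\tau^h,u^h,\theta^h)$ on $[0,T]$. Along a sequence $h\to0$, we have $(u^h,\theta^h)\to(u,\theta)$ uniformly and $\tau^h\to\tau$ almost everywhere.*

Sections 2–4 prove this. Section 5 adds that the solution is unique and that the whole family converges.

The theorem contains the main result of Jenssen and Karper [JK, Theorem 2.1]. For $0\le\beta<3/2$, that result gives a weak solution which is an almost everywhere limit of the scheme, satisfies $C^{-1}\le\tau\le C$ and $\theta\ge C^{-1}$, and has bounded functionals

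$$\mathcal A=\sup_t\|u_x\|^2+\iint u_t^2,\qquad \mathcal B=\sup_t\int L(\theta)+\iint|\Phi(\theta)_x|^2,$$

$$\mathcal D=\sup_t\int\frac{|\Phi(\theta)_x|^2}{2\tau}+\iint\kappa(\theta)\theta_t^2 .$$

All these bounds follow at once from (3). Their weak formulation follows by multiplying the last two equations in (1) by $\phi\in C_c^\infty(\Omega\times[0,T))$ and integrating by parts.

In [JK] the hypothesis on the velocity is written $u_0\in W^{1,2}$, and its boundary values are left implicit. They must vanish for the conclusion to hold. Indeed, if $\mathcal A<\infty$, then $u(t)$ is bounded in $H_0^1$ and tends to $u_0$ in $L^2$ as $t\to0$, so $u_0\in H_0^1$.

### Earlier results and proofs

Kazhikhov and Shelukhin [KS] treated $\beta=0$ with $H^1$ data. Kawohl [Ka] treated non-degenerate conductivities that grow with the temperature. Amosov and Zlotnik [AZ] studied a semidiscrete method for nonsmooth data. Three arguments are closest to ours.

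* **The original proof [JK].** It first obtains pointwise bounds, using the entropy inequality. It then estimates $\mathcal A,\mathcal B,\mathcal D$ in terms of one another and closes by counting powers, which forces $\beta<3/2$. Convergence uses the Aubin–Lions lemma, a Lions–Feireisl convexity argument for $\tau^h$, and a separate proof that $u_x^h$ converges strongly.

* **Strong solutions for all $\beta>0$.** Pan and Zhang [PZ] obtained these for smoother data. Huang and Shi [HS] treated $H^1$ data and the large-time behaviour, and Li, Shu and Xu [LSX] treated unbounded domains. The shortest of these proofs known to me is [LSX]. It quotes local existence and then estimates, in turn, the entropy, $\tau$, $1/\theta$, $u_x$, a weighted norm of $\theta_x$ (with separate cases $\beta<1$ and $\beta\ge1$), $\tau_x$, $u_{xx}$ and $\theta_x$. These results need $\tau_0\in H^1$ and do not concern the scheme, so they do not contain the theorem of [JK].

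* **J. Li's proof for $\beta=0$ [L1].** It allows vacuum, assumes $H^2$ data, and avoids the entropy inequality. It first bounds $\int(\theta+u^2/2)^2$, $\int u^4$ and the volume together. The stress $\sigma$ is estimated in a later stage.

### What is new

The new ingredient is the use of the fixed-time estimate

$$\int\tau\sigma^2+\int|\sigma u_x|\le C(1+\|u_t\|)$$

of Lemma 1. It needs only conservation of energy and the lower bound on $\tau$. It makes the cubic term in the stress identity subquadratic in $\|u_t\|$, and it makes the heat source linear in $\|u_t\|$. The acceleration, the heat flux and the upper bound on $\tau$ are therefore controlled together by one inequality of the form $Y'+\text{dissipation}\le CY$, with no cases in $\beta$.

The proof uses no entropy inequality, no fourth moment of $u$, no derivative $\tau_x$, no existence theorem for a PDE, and none of the three compactness arguments of [JK]. As a by-product, the restriction $\beta<3/2$ disappears for discontinuous densities and for the scheme.

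The remaining ingredients are known, and we prove them where they are used. Step 1 is Kazhikhov's representation of the volume [KS, Kz], in the form used in [L1, LSX]. Lemma 2 extends to general $\beta$ an interpolation inequality of [L1], from which we also take the idea of postponing the upper bound on $\tau$. The $L^2$ estimate of the stress through its own evolution equation appears in [L1, L2]. The multipliers $\Phi(\theta)$ and $\Phi(\theta)_t$ are those of [JK].

## 2. The scheme

Let $h=\ell/N$ with $N\ge2$. The cells are $I_i=((i-1)h,ih)$, $1\le i\le N$. Let $P_h$ be the space of cellwise constant functions. Let $V_h$ be the space of continuous, cellwise affine functions that vanish on $\partial\Omega$.

We identify $v\in V_h$ with its vector of values $v_j=v(jh)$, $1\le j\le N-1$. For such vectors, and for $f\in P_h$ with cell values $f_i$, put

$$\langle v,z\rangle=h\sum_j v_jz_j,\quad \|v\|_h^2=\langle v,v\rangle,\quad (Df)_j=\frac{f_{j+1}-f_j}{h},\quad \bar f_j=\frac{f_j+f_{j+1}}2 .$$

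Summation by parts, the trapezoidal rule and convexity give, respectively,

$$\int fv_x=-\langle Df,v\rangle,\qquad \int fv=\langle\bar f,v\rangle,\qquad \|v\|\le\|v\|_h. \tag{4}$$

Since $D(f^2)_j=2\bar f_j(Df)_j$ and $\|\bar f\|_h\le\|f\|$, summing from a cell where $f^2$ is smallest gives

$$\|f\|_\infty^2\le\ell^{-1}\|f\|^2+2\|f\|\,\|Df\|_h. \tag{5}$$

The scheme seeks $(\tau,u,\theta)(t)\in P_h\times V_h\times P_h$ such that

$$\tau_t=u_x,\qquad \int u_tv=-\int\sigma v_x\quad(v\in V_h),\qquad \theta_t=q_x+\sigma u_x, \tag{6}$$

where $\sigma\in P_h$ and $q\in V_h$ are defined by

$$\tau\sigma=\mu u_x-K\theta,\qquad \bar\tau_jq_j=(D\Phi(\theta))_j. \tag{7}$$

This is the scheme of [JK, Definition 3.1]. Their diffusion term, tested against $\psi\in P_h$, is $\langle q,D\psi\rangle=-\int q_x\psi$. Introducing $q$ thus makes the temperature equation hold pointwise.

The initial values $\tau_0^h,u_0^h,\theta_0^h$ are the $L^2$ projections of the data onto $P_h,V_h,P_h$. From now on, $C$ denotes constants that depend on the parameters, the data and $T$, but not on $h$.

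**Initial bounds.** The cell averages $\tau_0^h,\theta_0^h$ inherit the upper and lower bounds of $\tau_0,\theta_0$. They converge to these functions almost everywhere, by Lebesgue's differentiation theorem. Also, $(D\theta_0^h)_j$ is the mean over $I_j$ of $(\theta_0(x+h)-\theta_0(x))/h$, so $\|D\theta_0^h\|_h\le\|\theta_0'\|$.

Nodal interpolation $J:H_0^1\to V_h$ satisfies

$$\|(Jz)_x\|\le\|z_x\|,\qquad \|Jz-z\|\le h\|z_x\|. \tag{8}$$

By orthogonality, both $\|u_0^h-u_0\|$ and $\|u_0^h-Ju_0\|$ are at most $\|u_0-Ju_0\|\le Ch$. Since $\|v_x\|\le Ch^{-1}\|v\|$ on $V_h$, it follows that $\|(u_0^h)_x\|\le C$. Hence $\|\sigma\|+\|q\|_h\le C$ at $t=0$.

**Local solvability.** The system (6)–(7) is a smooth ordinary differential equation on the open set $\{\tau>0,\ \theta>0\}$. It has a unique maximal solution there, defined on an interval $[0,T_h)$.

## 3. The estimates

We work on $0\le t<\min(T,T_h)$ and omit the superscript $h$. Put

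$$S=\|u_t\|,\qquad X=\int\tau\sigma^2,\qquad Q=\Big(h\sum_j\bar\tau_jq_j^2\Big)^{1/2},$$

$$M=\max_x\theta,\qquad R=1+\int_0^tM\,ds,\qquad w=\frac1\mu\int_0^t\sigma\,ds .$$

Integrating the first and third equations in (6), and taking $v=u$ in the second, gives

$$\int\tau=\int\tau_0,\qquad \int\Big(\frac{u^2}2+\theta\Big)\le E:=\int\Big(\frac{u_0^2}2+\theta_0\Big). \tag{9}$$

The momentum equation reads $\langle D\sigma,v\rangle=\int u_tv$. Take $v=D\sigma$ in this equation, and $v=Dw(t)$ in its time integral. By (4) and (9),

$$\|D\sigma\|_h\le S,\qquad \mu\|Dw\|_h\le\|u-u_0^h\|\le C. \tag{10}$$

### Step 1. The volume

By (6) and (7), $(\tau e^{-w})_t=\frac K\mu\theta e^{-w}$. Hence

$$\tau=e^{w}\Big(\tau_0^h+\frac K\mu\int_0^t\theta e^{-w}\,ds\Big). \tag{11}$$

Let $y(t)=\int\tau e^{-w}$. By (10), $\max_xw-\min_xw\le C$. Since $\int\tau$ is constant, this gives $C^{-1}y\le e^{-w}\le Cy$ in every cell. Therefore

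$$0\le y'=\frac K\mu\int\theta e^{-w}\le Cy,\qquad y(0)=\int\tau_0 .$$

So $C^{-1}\le y\le C$, and (11) yields

$$|w|\le C,\qquad C^{-1}\le\tau\le CR. \tag{12}$$

### Step 2. Two inequalities at a fixed time

**Lemma 1.** *We have*

$$X+\int|\sigma u_x|\le C(1+S),\qquad \|\sigma\|_\infty\le C(1+S)^{3/4}.$$

*Proof.* By (7),

$$\mu\,\sigma u_x=\tau\sigma^2+K\theta\sigma. \tag{13}$$

Integrate this identity, and use $\int\sigma u_x=-\int uu_t$ and (9):

$$X=-\mu\int uu_t-K\int\theta\sigma\le C(S+\|\sigma\|_\infty).$$

By (5), (10) and the lower bound on $\tau$,

$$\|\sigma\|_\infty^2\le C(X+X^{1/2}S). \tag{14}$$

In particular $\|\sigma\|_\infty\le C(X^{1/2}+S)$. Thus $X\le C(S+X^{1/2})$, which implies $X\le C(1+S)$. Now (14) gives the bound on $\|\sigma\|_\infty$. Finally, (13) gives $\mu\int|\sigma u_x|\le X+KE\|\sigma\|_\infty\le C(1+S)$. ∎

**Lemma 2.** *For every $\varepsilon>0$, we have $M^{\beta+1}\le\varepsilon Q+C_\varepsilon R^{\beta+1}$.*

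*Proof.* Let $\Lambda\ge E/\ell$, so that $\min_x\theta\le\Lambda R$. Walk from a hottest cell towards a coldest one, and stop at the first cell where $\theta\le\Lambda R$. Let $\mathcal N$ be the possibly empty set of nodes crossed.

Each step leaves a different cell in which $\theta>\Lambda R$. So (9) gives $h\,\#\mathcal N\le E/(\Lambda R)$, and (12) gives $h\sum_{\mathcal N}\bar\tau_j\le C/\Lambda$. By (7) and Cauchy–Schwarz,

$$\Phi(M)\le\Phi(\Lambda R)+h\sum_{j\in\mathcal N}\bar\tau_j|q_j|\le\Phi(\Lambda R)+C\Lambda^{-1/2}Q .$$

Here $C$ is independent of $\Lambda$. Choose $\Lambda$ large. ∎

### Step 3. The main estimate

Differentiating the first relation in (7) gives

$$(\tau\sigma)_t=\mu u_{xt}-Kq_x-K\sigma u_x .$$

Multiply by $\sigma$ and integrate. On the left, $\sigma(\tau\sigma)_t=\frac12(\tau\sigma^2)_t+\frac12\sigma^2u_x$. On the right, $\int\sigma u_{xt}=-S^2$, by (6) with $v=u_t$. Thus

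$$\tfrac12X'+\mu S^2=K\langle q,D\sigma\rangle-\big(K+\tfrac12\big)\int\sigma^2u_x .$$

By (10) and (12), the first term on the right is at most $CQS$. By Lemma 1, the second is at most

$$C\|\sigma\|_\infty\int|\sigma u_x|\le C(1+S)^{7/4}.$$

Since $7/4<2$, Young's inequality gives

$$X'+\mu S^2\le C_1Q^2+C. \tag{15}$$

Next, multiply the temperature equation by $\Phi(\theta)$ and integrate. By (4), (7) and Lemma 1,

$$\frac d{dt}\int L(\theta)+Q^2=\int\Phi(\theta)\,\sigma u_x\le CM^{\beta+1}(1+S). \tag{16}$$

Finally, put $n=2\beta+2\ge1$. Young's inequality gives

$$(R^n)'=nR^{n-1}M\le M^n+(n-1)R^n. \tag{17}$$

Define

$$Y=X+(C_1+2)\int L(\theta)+R^n .$$

Add (15)–(17) with these weights. Using Young's inequality on the right of (16), and $R\ge1$, we obtain

$$Y'+\frac\mu2S^2+2Q^2\le C_2M^n+CR^n .$$

Squaring Lemma 2 with a small $\varepsilon$ gives $C_2M^n\le Q^2+CR^n$. Therefore

$$\boxed{\,Y'+\frac\mu2S^2+Q^2\le CY.\,}$$

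Since $Y(0)\le C$, Gronwall's lemma bounds $Y$ and $\int_0^tS^2\,ds$. In particular $R\le C$. Put $g=1+\|\sigma\|_\infty^2$. By (12) and Lemma 1,

$$C^{-1}\le\tau\le C,\qquad \|\sigma\|\le C,\qquad \int_0^t(S^2+g)\,ds\le C. \tag{18}$$

### Step 4. Pointwise bounds on the temperature

The functions $M$ and $m=\min_x\theta$ are locally Lipschitz in time. Wherever one of them is differentiable, its derivative equals $\theta_t$ in any cell where the extremum is attained.

Since $\Phi$ is increasing and $q$ vanishes on $\partial\Omega$, (7) shows that $q_x\le0$ in a hottest cell and $q_x\ge0$ in a coldest cell. By (6), (13) and (18), for almost every $t$,

$$M'\le Cg\,(1+M),\qquad m'\ge-Cg\,m .$$

Hence $C^{-1}\le\theta\le C$. Since $\mu u_x=\tau\sigma+K\theta$, we also obtain

$$\|u_x\|\le C,\qquad \|u_x\|_\infty\le Cg,\qquad \|\sigma u_x\|^2\le Cg. \tag{19}$$

### Step 5. The temperature gradient

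Multiply the temperature equation by $\Phi(\theta)_t=\kappa(\theta)\theta_t$ and integrate. By (4) and (7),

$$-\int q_x\Phi(\theta)_t=h\sum_jq_j(\bar\tau_jq_j)'=\frac12(Q^2)'+\frac h2\sum_j\bar\tau_j'\,q_j^2 .$$

Therefore

$$\frac12(Q^2)'+\int\kappa(\theta)\theta_t^2=-\frac h2\sum_j\bar\tau_j'\,q_j^2+\int\kappa(\theta)\theta_t\,\sigma u_x .$$

Here $|\bar\tau_j'|\le\|u_x\|_\infty$, and both $\tau$ and $\kappa(\theta)$ lie between positive constants. So (19) and Young's inequality give

$$(Q^2)'+\int\kappa(\theta)\theta_t^2\le Cg\,(1+Q^2).$$

Gronwall's lemma bounds $Q$ and $\int_0^t\|\theta_t\|^2ds$. Moreover, $\|D\theta\|_h\le CQ$ by the mean value theorem, and $q_x=\theta_t-\sigma u_x$.

For fixed $h$, our bounds keep the solution in a compact subset of $\{\tau>0,\ \theta>0\}$. Hence $T_h>T$, and on $[0,T]$ we have proved

$$\begin{gathered}
C^{-1}\le\tau,\theta\le C,\qquad \|u_x\|+\|D\theta\|_h+\|\sigma\|+\|w\|_\infty+\|Dw\|_h\le C,\\
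\int_0^T\big(\|u_t\|^2+\|\theta_t\|^2+\|D\sigma\|_h^2+\|q_x\|^2\big)\,dt\le C.
\end{gathered} \tag{20}$$

## 4. Passage to the limit

We restore the superscript $h$. For $f\in P_h$, let $\hat f$ be the continuous function that equals $f$ at the cell midpoints, is affine between them, and is constant on the two boundary half-cells. Then

$$\|\hat f\|\le\|f\|,\qquad \|\hat f_x\|=\|Df\|_h,\qquad \|\hat f-f\|_\infty\le h^{1/2}\|Df\|_h. \tag{21}$$

**Compactness.** By (20), (21) and $\mu w^h_t=\sigma^h$, the functions $u^h,\hat\theta^h,\hat w^h$ are bounded in $C([0,T];H^1)\cap H^1(0,T;L^2)$. They are therefore uniformly bounded and uniformly $\frac12$-Hölder in $x$. They are also uniformly $\frac14$-Hölder in $t$, as one sees by applying $\|z\|_\infty^2\le C\|z\|\|z\|_{H^1}$ to time differences.

By Arzelà–Ascoli, weak compactness and (21), every sequence $h\to0$ has a subsequence along which:

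* $u^h,\theta^h,w^h$ converge uniformly to continuous functions $u,\theta,w$;
* $u^h_x,u^h_t,\hat\theta^h_x,\theta^h_t$ converge weakly in $L^2(\Omega_T)$ to $u_x,u_t,\theta_x,\theta_t$;
* $\hat\sigma^h\rightharpoonup\sigma$ in $L^2(0,T;H^1)$, and $\sigma^h-\hat\sigma^h\to0$ in $L^2(\Omega_T)$;
* $q^h\rightharpoonup q$ in $L^2(0,T;H_0^1)$.

Formula (11) now shows directly that $\tau^h$ converges, boundedly and almost everywhere, to

$$\tau=e^w\Big(\tau_0+\frac K\mu\int_0^t\theta e^{-w}\,ds\Big).$$

The limits take the required initial and boundary values. The bounds (3) follow from (20) by weak lower semicontinuity.

**The equations.** The relations $\tau^h_t=u^h_x$ and $\tau^h\sigma^h=\mu u_x^h-K\theta^h$ pass to the limit in distributions, because $\tau^h\to\tau$ strongly in $L^2(\Omega_T)$. In particular $\tau\in H^1(0,T;L^2)$.

Let $\phi\in C_c^\infty(\Omega_T)$. Then $J\phi\to\phi$ and $(J\phi)_x\to\phi_x$ uniformly. Taking $v=J\phi$ in (6) and integrating in time gives $u_t=\sigma_x$.

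For the heat source, replace $\sigma^h$ by $\hat\sigma^h$ and integrate by parts:

$$\iint\sigma^hu^h_x\phi=-\iint u^h(\hat\sigma^h\phi)_x+o(1)\ \longrightarrow\ -\iint u(\sigma\phi)_x=\iint\sigma u_x\phi .$$

Hence $\theta_t=q_x+\sigma u_x$.

For Fourier's law, (4) and (7) give, at each time,

$$-\int\Phi(\theta^h)(J\phi)_x=h\sum_j\bar\tau^h_jq^h_j\,\phi(jh,t)=\int\tau^hJ(q^h\phi).$$

By (8) and (20), $J(q^h\phi)-q^h\phi\to0$ in $L^2(\Omega_T)$. In the limit, $-\iint\Phi(\theta)\phi_x=\iint\tau q\phi$, that is, $\tau q=\Phi(\theta)_x$.

All terms in (1)–(2) are integrable functions, so the equations hold almost everywhere. This proves the theorem. ∎

## 5. Complement: uniqueness and convergence of the whole family

This section is not needed for the theorem. It uses the standard energy argument to show that no subsequence has to be extracted.

**Proposition.** *There is only one solution with the regularity stated in the theorem and with (3) valid for some $C$. The convergence in the theorem holds for the whole family $h=\ell/N\to0$.*

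*Proof.* Take two such solutions, and write $\delta f=f_1-f_2$. Put

$$Z=\|\delta\tau\|^2+\|\delta u\|^2+\|\delta\theta\|^2,\qquad W^2=\|\delta u_x\|^2+\|\delta\theta_x\|^2,$$

$$G=1+\sum_{k=1}^2\big(\|\sigma_k\|_\infty^2+\|q_k\|_\infty^2\big)\in L^1(0,T).$$

By (2), $\|u_{k,x}\|_\infty^2+\|\theta_{k,x}\|_\infty^2\le CG$, and

$$\tau_1\,\delta\sigma=\mu\,\delta u_x-\big[K\delta\theta+\sigma_2\,\delta\tau\big],$$

$$\tau_1\,\delta q=\kappa(\theta_1)\,\delta\theta_x+\big[(\kappa(\theta_1)-\kappa(\theta_2))\theta_{2,x}-q_2\,\delta\tau\big].$$

Both brackets have $L^2$ norm at most $C(GZ)^{1/2}$. Thus (1) gives, for some $c>0$,

$$\begin{aligned}
\tfrac12Z'&=\int\Big((\delta\tau-\delta\sigma)\,\delta u_x-\delta q\,\delta\theta_x+\delta\theta\,(u_{1,x}\,\delta\sigma+\sigma_2\,\delta u_x)\Big)\\
&\le-cW^2+C(GZ)^{1/2}W+CGZ\le CGZ .
\end{aligned}$$

Since $Z(0)=0$, we get $Z\equiv0$.

All subsequential limits in Section 4 therefore coincide, including $w=\mu^{-1}\int_0^t\sigma\,ds$. So the whole family $(u^h,\theta^h,w^h)$ converges uniformly. By (11), the whole family $\tau^h$ converges almost everywhere. ∎

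## References

[AZ] A. A. Amosov and A. A. Zlotnik, *A semidiscrete method for solving equations of the one-dimensional motion of a non-homogeneous viscous heat-conducting gas with nonsmooth data*, Russian Math. (Iz. VUZ) 41:4 (1997), 1–17.

[HS] B. Huang and X. Shi, *Nonlinearly exponential stability of compressible Navier–Stokes system with degenerate heat-conductivity*, J. Differential Equations 268 (2020); arXiv:1809.00467.

[JK] H. K. Jenssen and T. K. Karper, *One-dimensional compressible flow with temperature dependent transport coefficients*, SIAM J. Math. Anal. 42 (2010), 904–930; arXiv:0906.4737. Numbering refers to the arXiv version.

[Ka] B. Kawohl, *Global existence of large solutions to initial boundary value problems for a viscous, heat-conducting, one-dimensional real gas*, J. Differential Equations 58 (1985), 76–103.

[Kz] A. V. Kazhikhov, *Cauchy problem for viscous gas equations*, Siberian Math. J. 23 (1982), 44–49.

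[KS] A. V. Kazhikhov and V. V. Shelukhin, *Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas*, J. Appl. Math. Mech. 41 (1977), 273–282.

[L1] J. Li, *Global well-posedness of the one-dimensional compressible Navier–Stokes equations with constant heat conductivity and nonnegative density*, SIAM J. Math. Anal. 51 (2019), 3666–3693; arXiv:1801.09395.

[L2] J. Li, *Global well-posedness of non-heat conductive compressible Navier–Stokes equations in 1D*, arXiv:1908.00514.

[LSX] K. Li, X. Shu and X. Xu, *Global existence of strong solutions to compressible Navier–Stokes system with degenerate heat conductivity in unbounded domains*, arXiv:1809.00609.

[PZ] R. Pan and W. Zhang, *Compressible Navier–Stokes equations with temperature dependent heat conductivity*, Commun. Math. Sci. 13 (2015), 401–425.
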